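# Polynomials of regularly varying random variables and stable limits of nonconventional sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every nonconstant polynomial of independent regularly varying random variables has a regularly varying absolute value, and we find its exact tail asymptotics. We then determine the stable limits of the sums $\sum_{n\le Nt}F(X_{q_1(n)},\dots,X_{q_\ell(n)})$ for arbitrary increasing index sequences when $(X_n)$ is i.i.d., and under a gap condition when it is $\psi$-mixing. We give necessary and sufficient conditions for $J_1$ convergence, for $M_1$ convergence and for independence of the limiting increments. For polynomial indices the limit is explicit.

## 1. Previous results and what is new

Kifer and Varadhan [KV17] consider independent variables with
$$P(\pm X>x)\sim c_\pm x^{-\alpha}(\ln x)^\kappa,\qquad 0<\alpha<2,\quad \kappa\ge0. \tag{1}$$
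They show that a polynomial $F$ of such variables has tails of the same form. For i.i.d. variables and the two choices $q_j(n)=n+j-1$ and $q_j(n)=jn$, they prove stable limit theorems for the sums above, with sufficient conditions for $J_1$ convergence and for independent increments. They remark that precise tail formulas may be difficult to obtain beyond (1). To my knowledge, theirs is still the most general stable limit theorem for nonconventional sums.

The closest other results are the following.

- Products of two regularly varying factors are treated by Breiman [Br] and Embrechts–Goldie [EG], and sums of $X_nX_{n+k}$ by Davis–Resnick [DR85, DR86].
- Dyszewski–Mikosch [DM] treat bihomogeneous functions of two independent regularly varying vectors, assuming that certain tail ratios converge. Their weights are the two-factor case of (2) below.
- For stationary summands, the role of clustering in $J_1$ and $M_1$ convergence is known from [AT, TK, BKS].
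- For mixing sequences and more general indices, Gaussian limits [KV14, HK] and Poisson limits [KR] are known.

This paper goes further in four ways.

1. **Tails.** Theorem 1 gives an exact formula for all polynomials and all regularly varying laws, with no condition on the slowly varying factors.
2. **Indices and dependence.** Theorem 2 finds all limit points for arbitrary increasing indices and allows $\psi$-mixing. Theorem 3 identifies the limit for all polynomial indices.
3. **Criteria.** Our conditions for $J_1$ convergence, $M_1$ convergence and independent increments are necessary and sufficient.
4. **Optimal class of laws.** Theorem 3 and Proposition 4 determine exactly which regularly varying laws give convergence along the full sequence for every $F$. They include (1) for every real $\kappa$.

## 2. Results

Write $X\in RV(\alpha)$ if $P(|X|>x)$ is regularly varying with index $-\alpha<0$. Call $X$ *balanced* if $P(X>x)/P(|X|>x)$ converges. Throughout,
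$$F(x)=\sum_\theta h_\theta x^\theta,\qquad x\in\mathbb R^\ell,\quad h_\theta\ne0,$$
is a nonconstant polynomial with values in a Euclidean space $\mathbb V$, and $d_j$ is its degree in $x_j$. This includes the vector of monomials studied in [KV17].

### 2.1. Tails

Let $X_j\in RV(\alpha_j)$, $1\le j\le\ell$, be independent. Put
$$\gamma=\min_{j:\,d_j\ge1}\alpha_j/d_j,\qquad J(\theta)=\{j:\gamma\theta_j=\alpha_j\}.$$
Note that $\theta_j=d_j$ for $j\in J(\theta)$. Let $\mathcal I$ be the family of nonempty subsets of the sets $J(\theta)$. For $I\in\mathcal I$ put
$$\xi_I=\prod_{i\in I}X_i^{d_i},\qquad F_I=\sum_{\theta:\,J(\theta)\supset I}h_\theta\prod_{j\notin I}X_j^{\theta_j},\qquad T_I(x)=P(|\xi_I|>x).$$
Thus $F_I$ is the coefficient of $\xi_I$ in $F(X)$. It is a nonzero polynomial in the remaining variables. Let $T=\sum_{I\in\mathcal I}T_I$ and $\mathcal I_0=\{I\in\mathcal I:E|F_I|^\gamma<\infty\}$.

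Let $m_j=E|X_j|^{\alpha_j}$ if this moment is finite, and **$m_j=0$ if it is infinite**. With $m_B=\prod_{j\in B}m_j$, define
$$U_I(x)=\sum_{\emptyset\ne K\subset I}(-1)^{|I\setminus K|}m_{I\setminus K}T_K(x). \tag{2}$$
For balanced variables let $\beta_I=\prod_{i\in I}\lim_{x\to\infty} E[\operatorname{sgn}(X_i^{d_i})\mid |X_i|>x]$. Let $\lambda_I$ be the measure on $\mathbb R\setminus\{0\}$ with $\lambda_I\{y:\pm y>r\}=\frac12(1\pm\beta_I)r^{-\gamma}$ for $r>0$.

**Theorem 1.** *We have $|F(X)|\in RV(\gamma)$ and*
$$P(|F(X)|>x)\sim\sum_{I\in\mathcal I_0}E|F_I|^\gamma\,U_I(x)\asymp T(x). \tag{3}$$
*If the $X_j$ are balanced, then for every bounded Lipschitz $\varphi$ vanishing near $0$,*
$$E\varphi(F(X)/x)=\sum_{I\in\mathcal I_0}U_I(x)\int E\varphi(yF_I)\,\lambda_I(dy)+o(T(x)). \tag{4}$$

### 2.2. Sums along increasing sequences

Now let $(X_n)_{n\ge1}$ be strictly stationary, with a balanced marginal law $\mu\in RV(\alpha)$. The objects of §2.1 always refer to *independent* variables with law $\mu$. Assume
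$$\gamma=\alpha/d<2,\qquad d=\max_jd_j.$$
Let $q_1<\dots<q_\ell$ be strictly increasing maps $\mathbb N\to\mathbb N$, and write $X_{q(n)}=(X_{q_j(n)})_{j\le\ell}$.

Let $\psi(k)$ be the least constant such that $|P(A\cap B)-P(A)P(B)|\le\psi(k)P(A)P(B)$ for all $n$, $A\in\sigma(X_v:v\le n)$ and $B\in\sigma(X_v:v\ge n+k)$. We assume:

**(M)** There is a nondecreasing $g:\mathbb N\to\mathbb N$ such that $g(n)\le n$, $g(n)\le q_{j+1}(n)-q_j(n)$ for all $j<\ell$, and $\sum_n n^{-1/2}\psi(g(n))<\infty$.

For i.i.d. variables (M) always holds, with $g\equiv1$. For polynomial $q_j$ with no constant differences, it holds if $\sum n^{-1/2}\psi(n)<\infty$.

The quantities $T_I,U_I,\lambda_I$ now depend only on $k=|I|$, and we write $T_k,U_k,\lambda_k$. Let $p=\max_{I\in\mathcal I}|I|$, and choose $b_N$ with $NT_p(b_N)\to1$. Put $\tau(w)=w/\max(1,|w|)$ and
$$\Xi_N(t)=\sum_{n\le Nt}\Big(\frac{F(X_{q(n)})}{b_N}-\int\tau(F/b_N)\,d\mu^{\otimes\ell}\Big),\qquad 0\le t\le1.$$

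A *core* is a set $K=q_I(n):=\{q_i(n):i\in I\}$ with $n\le N$ and $I\in\mathcal I$. Each such pair $(n,I)$ is an *occurrence* of $K$. List the occurrences as $(n_1,I_1),\dots,(n_r,I_r)$ with $n_1<\dots<n_r$. Since the $q_j$ are injective, $r\le\ell$. Define
$$Z_K=\big(n_a/N,\ F_{I_a}(X_{q(n_a)})\big)_{a\le r}\in\mathbb S:=\bigsqcup_{r=1}^\ell([0,1]\times\mathbb V)^r,\qquad \rho_N^k=\frac1N\sum_{|K|=k}\operatorname{Law}(Z_K).$$

Call a sequence of integers $N\to\infty$ *regular* if, along it, the limits $u_k=\lim NU_k(b_N)$ exist for $k\le p$, and $\rho^k_N$ converges weakly to some $\rho^k$ whenever $u_k\neq0$. We shall see that $u_k\ge0$. Set
$$\rho=\sum_ku_k\rho^k,\qquad \Lambda=\sum_ku_k\,\lambda_k\otimes\rho^k.$$
Let $\Pi$ be a Poisson process with intensity $\Lambda$. For $z=(s_a,w_a)_a\in\mathbb S$ put $f_z(t)=\sum_{a:s_a\le t}w_a$, and define
$$\Xi^\delta(t)=\int_{|y|>\delta}yf_z(t)\,\Pi(dy,dz)-\int_{|y|>\delta}\sum_{a:s_a\le t}\tau(yw_a)\,\Lambda(dy,dz). \tag{5}$$

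**Theorem 2.** *Every sequence $N\to\infty$ has a regular subsequence. Along a regular sequence the following hold.*

1. *As $\delta\to0$, $\Xi^\delta$ converges uniformly in probability to a $\gamma$-stable process $\Xi$, possibly degenerate. The finite-dimensional distributions of $\Xi_N$ converge to those of $\Xi$.*
2. *$\Xi_N\Rightarrow\Xi$ in $J_1$ if and only if, for $\rho$-a.e. $z$, there are no $a\ne a'$ with $s_a=s_{a'}$, $w_a\ne0$ and $w_{a'}\ne0$.*
3. *For real $F$, $\Xi_N\Rightarrow\Xi$ in $M_1$ if and only if, for $\rho$-a.e. $z$, there are no $a,a'$ with $s_a=s_{a'}$ and $w_aw_{a'}<0$.*
4. *$\Xi$ has independent increments if and only if $f_z$ has at most one jump for $\rho$-a.e. $z$.*

The limits $u_k$ exist along the full sequence if $p=1$, or if $\mu$ satisfies the following condition.

**(R)** For independent $X_i$ with law $\mu$ and every $k\ge1$, the ratio $P(|X_1\cdots X_k|>x)/P(|X_1\cdots X_{k+1}|>x)$ converges as $x\to\infty$.

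These ratios are always bounded, by (7) below.

### 2.3. Polynomial indices

Suppose now that the $q_j$ are polynomials. Any family of distinct nonconstant polynomials mapping $\mathbb N$ into $\mathbb N$ becomes increasing and ordered after relabelling and shifting $n$.

A *link* from $I\in\mathcal I$ is a map $A(x)=c_Ax+c_A'$, with rational coefficients and $c_A>0$, such that
$$\{q_j\circ A:j\in J_A\}=\{q_i:i\in I\}$$
as sets of polynomials, for some (necessarily unique) $J_A\in\mathcal I$. There are finitely many links, because $q_j\circ A=q_i$ determines $A$. Order them by their values at large $x$, and let $Q$ be a common denominator of their slopes.

Let $\mathcal A(I,n)$ be the set of links from $I$ with $A(n)\in\mathbb Z$. It contains the identity and depends only on $n\bmod Q$. Call $(I,n)$, $1\le n\le Q$, a *root* if the identity is the least element of $\mathcal A(I,n)$. Call the root *active* if $u_{|I|}>0$.

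**Theorem 3.** *For each root $(I,n)$, the vector $(F_{J_A}(X_{q(A(n'))}))_{A\in\mathcal A(I,n)}$ converges in law to some $(W_A)_A$ as $n'\to\infty$ with $n'\equiv n \pmod Q$. The measures $\rho_N^k$ converge along the full sequence.*

*If $p=1$ or (R) holds, the full sequence is therefore regular, and*
$$\Xi(t)\overset{d}{=}\sum_{(I,n)\text{ active}}\ \sum_{A\in\mathcal A(I,n)}\eta^{I,n}_A(t/c_A) \tag{6}$$
*as processes. Here the $\eta^{I,n}=(\eta_A^{I,n})_A$ are independent $\gamma$-stable Lévy processes with characteristic exponents*
$$(v_A)_A\mapsto\frac{u_{|I|}}Q\int E\Big[e^{iy\sum_A\langle v_A,W_A\rangle}-1-i\sum_A\langle v_A,\tau(yW_A)\rangle\Big]\lambda_{|I|}(dy).$$
*The criteria of Theorem 2 become the following conditions, each required almost surely for every active root.*

- *$J_1$ convergence: $|W_A||W_{A'}|=0$ whenever $A\ne A'$ and $c_A=c_{A'}$.*
- *$M_1$ convergence: $W_AW_{A'}\ge0$ whenever $c_A=c_{A'}$.*
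- *Independent increments: at most one of the sums $\sum_{A:c_A=c}W_A$ is nonzero. In this case $\Xi$ is a Lévy process.*

*For i.i.d. variables, $J_1$ convergence fails exactly when $\{q_j(\cdot+b):j\in J\}=\{q_i:i\in I\}$ for some integer $b\neq0$ and some $I,J\in\mathcal I$ with $u_{|I|}>0$.*

### 2.4. The class of marginal laws is optimal

**Proposition 4.** *Let $X\in RV(\alpha)$ have law $\mu$, and put $\mathcal L(x)=x^\alpha P(|X|>x)$.*

1. *If $E|X|^\alpha=\infty$, then (R) holds, $u_p=1$, and $u_k=0$ for $k<p$.*
2. *If $m=E|X|^\alpha<\infty$ and $\sup_{\sqrt x\le y\le x}\mathcal L(y)=O(\mathcal L(x))$, then (R) holds, $u_1=1/(pm^{p-1})$, and $u_k=0$ for $k>1$.*
3. *Let $(X_n)$ be i.i.d. and $q_j(n)=\ell n+j$. Suppose that for every $\ell$ and every real $F$ with $\gamma<2$, some affine normalization of $\sum_{n\le N}F(X_{q(n)})$ has a nondegenerate limit law. Then $\mu$ is balanced and satisfies (R).*
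4. *For every $\alpha$ there is a positive $X\in RV(\alpha)$ violating (R).*

### 2.5. Examples

**The setting of [KV17].** Under (1), only sets of size $p$ are active, and Theorem 3 recovers the convergence results of [KV17]. For $q_j=n+j-1$, convergence holds in $J_1$ if and only if no two distinct such sets are translates. For $q_j=jn$ it always holds in $J_1$, and the increments are independent if and only if no two distinct such sets are dilates.

**A transition at $\kappa=-1$.** Allow any real $\kappa$ in (1), and consider $\sum X_nX_{2n}$ with i.i.d. $X_n$. Convergence always holds in $J_1$. For $\kappa\ge-1$ the limit is a Lévy process. For $\kappa<-1$ the set $\{2\}$ is active and has the links $x$ and $2x$, so the increments are dependent.

**Sparse coincidences.** Suppose that for $i\ne j$ the equation $q_i(n)=q_j(n')$ has $o(N)$ solutions with $n,n'\le N$. Then all but $o(N)$ cores occur once, so $\rho^k=\sum_{|I|=k}ds\otimes\operatorname{Law}(F_I)$. Under (M) and (R) we get $J_1$ convergence to a Lévy process. This covers $q(n)=(n,\ n\text{-th prime},\ 3^n)$.

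**Continued fractions.** Under the Gauss measure, the partial quotients $a_n$ are stationary and exponentially $\psi$-mixing, with $\psi(1)<\infty$ and $P(a_1>x)\sim1/(x\ln2)$ [IK]. For $F=x_1\cdots x_\ell$, [KV17, Proposition 3.1] gives $T_\ell(x)\sim(\ln x)^{\ell-1}/((\ell-1)!(\ln 2)^\ell x)$. Hence
$$\frac{(\ell-1)!\,(\ln2)^\ell}{N(\ln N)^{\ell-1}}\sum_{n\le Nt}a_na_{2n}\cdots a_{\ell n}$$
converges in $J_1$, after centering, to a $1$-stable Lévy process with Lévy measure $y^{-2}dy$ on $(0,\infty)$.

## 3. Proof of Theorem 1

We use two classical facts about independent $U,H\ge0$ with $U\in RV(\gamma)$.

- If $H\in RV(\gamma)$, then $UH\in RV(\gamma)$ [EG].
- If $H$ has a finite moment of order greater than $\gamma$, then $P(UH>x)/P(U>x)\to EH^\gamma$ (Breiman's lemma [Br]).

By the first fact, all $T_I$ are regularly varying with index $-\gamma$. Conditioning on $X_j$ and using Fatou's lemma gives
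$$\liminf_{x\to\infty}T_{I\cup\{j\}}(x)/T_I(x)\ge E|X_j|^{\alpha_j}\in(0,\infty] \tag{7}$$
whenever $j\notin I$ and $I,I\cup\{j\}\in\mathcal I$. In particular $U_I=O(T_I)$.

If $I\in\mathcal I\setminus\mathcal I_0$, some monomial of $F_I$ has infinite $\gamma$-th moment. There is then $j\notin I$ with $I\cup\{j\}\in\mathcal I$ and $E|X_j|^{\alpha_j}=\infty$. So
$$U_I=o(T)\qquad\text{for } I\notin\mathcal I_0. \tag{8}$$

Write $X^\theta=\xi_{J(\theta)}R_\theta$, with empty products equal to $1$. The factor $R_\theta$ is independent of $(X_j)_{j\in J(\theta)}$ and has a moment of order greater than $\gamma$. Breiman's lemma, or Markov's inequality if $J(\theta)=\emptyset$, gives
$$P(G>x)=O(T(x)),\qquad G:=2^\ell\sum_\theta|h_\theta X^\theta|. \tag{9}$$

Put $V_I^M=\xi_I\prod_{i\in I}1\{|X_i|>M\}$. The next lemma says that a large value of $F$ is caused by exactly one set of large variables.

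**Lemma 5.** *There is a function $M(x)\to\infty$ such that, with $V_I=V_I^{M(x)}$ and*
$$F^\delta=\sum_{I\in\mathcal I}V_I1\{|V_I|>\delta x\}F_I,$$
*the following hold for all $y,\delta,\varepsilon>0$.*

(a) *$P(|V_I|>yx)=y^{-\gamma}U_I(x)+o(T(x))$. In the balanced case, $P(\pm V_I>yx)=\frac12(1\pm\beta_I)y^{-\gamma}U_I(x)+o(T(x))$.*

(b) *If $I\ne I'$, then $P(|V_I|>\delta x,\ |V_{I'}|>\delta x)=o(T(x))$.*

(c) *Each of $|F|$, $|F^\delta|$, $|F-F^\delta|$ is at most $G$, and*
$$\lim_{\delta\to0}\limsup_{x\to\infty}P(|F-F^\delta|>\varepsilon x)/T(x)=0.$$

*Proof.* **Step 1: fixed $M$.** By inclusion–exclusion,
$$P(|V_I^M|>yx)=\sum_{B\subset I}(-1)^{|B|}P(|\xi_I|>yx,\ |X_j|\le M\text{ for all }j\in B).$$
The term $B=I$ vanishes for large $x$. For $B\ne I$, Breiman's lemma shows that the probability equals
$$\Big(y^{-\gamma}\prod_{j\in B}E[|X_j|^{\alpha_j};|X_j|\le M]+o(1)\Big)T_{I\setminus B}(x).$$
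If some $j\in B$ has $E|X_j|^{\alpha_j}=\infty$, this is $o(T)$ by (7), and $m_B=0$. Otherwise the product tends to $m_B$ as $M\to\infty$. Hence
$$\lim_{M\to\infty}\limsup_{x\to\infty}\big|P(|V_I^M|>yx)-y^{-\gamma}U_I(x)\big|/T(x)=0. \tag{10}$$

**Step 2: intermediate values are negligible.** Fix $\theta$ with $J=J(\theta)\neq\emptyset$, and let $1\le L\le M$. Let $B_\theta^{L,M}$ be the event that either $|X_j|>L$ for some $j\notin J$, or $L<|X_j|\le M$ for some $j\in J$. We claim that
$$\limsup_{x\to\infty}P(|X^\theta|>\varepsilon x,\ B_\theta^{L,M})/T(x)\le\varepsilon^{-\gamma}e(L), \tag{11}$$
where $e(L)\to0$ as $L\to\infty$, and $e(L)$ does not depend on $M$.

By Breiman's lemma, an index $j\notin J$ contributes at most $E[|R_\theta|^\gamma;|X_j|>L]$ to $e(L)$.

For $j\in J$, the variable $|R_\theta X_j^{d_j}|1\{L<|X_j|\le M\}$ has a moment of order greater than $\gamma$. If $J=\{j\}$, the corresponding probability is $o(T)$ by Markov's inequality. Otherwise it equals
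$$\big(\varepsilon^{-\gamma}E|R_\theta|^\gamma\,E[|X_j|^{\alpha_j};L<|X_j|\le M]+o(1)\big)T_{J\setminus\{j\}}(x).$$
If $E|X_j|^{\alpha_j}=\infty$, this is $o(T)$ by (7). If the moment is finite, the contribution to $e(L)$ is at most $E|R_\theta|^\gamma E[|X_j|^{\alpha_j};|X_j|>L]$. This proves (11).

**Step 3: choice of $M(x)$ and proof of (a).** Suppose countably many functions $f_k(M,x)\ge0$ satisfy $\lim_M\limsup_xf_k=0$. Choose $M_n,x_n\uparrow\infty$ with $f_k(M_n,x)\le1/n$ for $k\le n$ and $x\ge x_n$. Setting $M(x)=M_n$ on $[x_n,x_{n+1})$ gives $f_k(M(x),x)\to0$ for every $k$.

Apply this to the ratios in (10), and to the positive parts of the ratios in (11) minus their bounds, for rational $y,\varepsilon$ and integer $L$. Then (11) holds with $M=M(x)$, and the first assertion of (a) holds. Monotonicity extends both to real $y,\varepsilon$.

For the signs, fix $i\in I$. Given the other variables, the event $\{|V_I|>yx\}$ is empty or has the form $\{|X_i|>t\}$ with $t\ge M(x)$. So in an expectation over this event, we may replace $\operatorname{sgn}(X_i^{d_i})$ by its limiting conditional mean, with error $o(P(|V_I|>yx))$. Doing so for each $i$ in turn gives
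$$E[\operatorname{sgn}V_I;|V_I|>yx]=\beta_IP(|V_I|>yx)+o(T(x)).$$
This completes (a).

**Step 4: proof of (b).** If $I\cap I'=\emptyset$, the probability is $O(T^2)$. Otherwise fix $M_0$ and put
$$H=\min\big(|V^{M_0}_{I\setminus I'}|,|V^{M_0}_{I'\setminus I}|\big)\le|\xi_{I\triangle I'}|^{1/2}.$$
The right side has a finite moment of order $3\gamma/2$. Since $I\ne I'$, dominated convergence gives $EH^\gamma\to0$ as $M_0\to\infty$. For large $x$ the probability in (b) is at most
$$P(|\xi_{I\cap I'}|H>\delta x)=(\delta^{-\gamma}EH^\gamma+o(1))T_{I\cap I'}(x).$$
Now let $M_0\to\infty$.

**Step 5: proof of (c).** Let $\nu_\theta$ count the nonempty $I\subset J(\theta)$ with $|V_I|>\delta x$. Then $F^\delta=\sum_\theta h_\theta X^\theta\nu_\theta$, which gives the bounds by $G$. It remains to bound $P(|X^\theta|>\varepsilon x,\ \nu_\theta\ne1)$ for each $\theta$ and $\varepsilon$.

If $J(\theta)=\emptyset$, this probability is $o(T)$. Otherwise $P(\nu_\theta\ge2)=o(T)$ by (b). Outside $B_\theta^{L,M(x)}$, the set $I=\{j:|X_j|>M(x)\}$ lies in $J(\theta)$, and $|X^\theta|\le L^{\deg F}|V_I|$. If also $|X^\theta|>\varepsilon x$, $\delta\le\varepsilon L^{-\deg F}$ and $x$ is large, then $I\ne\emptyset$ and $\nu_\theta\ge1$. So (11), with $L\to\infty$, proves (c). ∎

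*Proof of Theorem 1.* It suffices to work along sequences $x\to\infty$ on which all the bounded ratios $U_I/T$ have limits $v_I$. By Lemma 5(a), $v_I\ge0$, and by (8), $v_I=0$ outside $\mathcal I_0$. Möbius inversion of (2) gives
$$T_J=\sum_{\emptyset\neq I\subset J}m_{J\setminus I}U_I, \tag{12}$$
so some $v_I$ is positive.

Let $\varphi$ be bounded and continuous with $\varphi(0)=0$. Lemma 5(a),(b) and the independence of $V_I$ and $F_I$ give
$$\frac{E\varphi(F^\delta/x)}{T(x)}\to\sum_Iv_I\int_{|y|>\delta}E\varphi(yF_I)\,\lambda_I(dy). \tag{13}$$
If $\varphi$ is also Lipschitz and vanishes on the ball of radius $c$, then
$$|\varphi(F/x)-\varphi(F^\delta/x)|\le C\varepsilon1\{G>cx\}+C1\{|F-F^\delta|>\varepsilon x\}.$$
Moreover $\int P(|yF_I|>c)\lambda_I(dy)=c^{-\gamma}E|F_I|^\gamma$, which is finite on $\mathcal I_0$. Letting $\delta\to0$ and then $\varepsilon\to0$, and using (9) and Lemma 5(c), we obtain (4).

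For even $\varphi$ this argument uses only the first assertion of (a), so balance is not needed. Approximating the indicator of $\{|w|>y\}$ gives
$$P(|F|>yx)/T(x)\to y^{-\gamma}\sum_{I\in\mathcal I_0}v_IE|F_I|^\gamma.$$
A nonzero polynomial cannot vanish on a product of infinite sets, and each $X_j$ has infinite support. Hence $E|F_I|^\gamma>0$ and the limit is positive. This proves (3) and regular variation. ∎

## 4. Two consequences of mixing

Condition (M) implies $\psi(1)<\infty$ and $\psi(g(n))\to0$. In particular $\psi(n)\to0$.

**Lemma 6.** (a) *The law of any $s$ distinct coordinates of $(X_n)$ is at most $(1+\psi(1))^s\mu^{\otimes s}$.*

(b) *Let $S_1,\dots,S_j\subset\mathbb N$ have total size at most $s$ and mutual distances at least $R$, where $\psi(R)<1$. Then the joint law of $X_{S_1},\dots,X_{S_j}$ lies between $C_R^{-1}$ and $C_R$ times the product of their laws, where $C_R=\big(\frac{1+\psi(R)}{1-\psi(R)}\big)^s$.*

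*Proof.* The inequalities defining $\psi$ extend from rectangles to the product $\sigma$-field by the monotone class theorem. Iterating gives (a).

For (b), list $\bigcup S_i$ in increasing order and cut it into maximal runs lying in a single $S_i$. Distinct runs are at distance at least $R$. So both measures lie between $(1-\psi(R))^s$ and $(1+\psi(R))^s$ times the product of the laws of the runs. ∎

The next proof combines the decomposition used in [KV14] with McLeish's argument [Mc].

**Lemma 7.** *There is $C$ such that, for every bounded measurable $H:\mathbb R^\ell\to\mathbb V$,*
$$\Big\|\max_{k\le N}\Big|\sum_{n\le k}\Big(H(X_{q(n)})-\int H\,d\mu^{\otimes\ell}\Big)\Big|\Big\|_2\le C\sqrt N\,\|H\|_{L^2(\mu^{\otimes\ell})}.$$

*Proof.* We may assume that $H$ is real with norm $1$. Integrating out the variables from last to first, write $H-\int H=\sum_jH_j(x_1,\dots,x_j)$, where $\|H_j\|_2\le1$ and $\int H_j\,\mu(dx_j)=0$.

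Fix $j$ and put $\zeta_n=H_j(X_{q_1(n)},\dots,X_{q_j(n)})$. Let $\mathcal G_n=\sigma(X_v:v\le q_j(n))$ for $n\geq 1$, and let $\mathcal G_n$ be trivial for $n\le0$. By Lemma 6(a), $\|\zeta_n\|_2\le C$.

For $1\le k\le n$, the $\sigma$-field $\mathcal H=\sigma(X_v:v\le q_j(n)-g(k))$ contains $\mathcal G_{n-k}$, and each $X_{q_i(n)}$ with $i<j$ is $\mathcal H$-measurable. Therefore
$$|E[\zeta_n|\mathcal H]|\le\psi(g(k))\int|H_j(X_{q_1(n)},\dots,X_{q_{j-1}(n)},y)|\,\mu(dy),$$
and $\|E[\zeta_n|\mathcal G_{n-k}]\|_2\le C\psi(g(k))$. Taking $k=n$ and using (M) gives $\sum_{n\le N}|E\zeta_n|\le C\sqrt N$.

Now $\zeta_n-E\zeta_n=\sum_{k\ge0}D_{n,k}$, where
$$D_{n,k}=E[\zeta_n|\mathcal G_{n-k}]-E[\zeta_n|\mathcal G_{n-k-1}].$$
For fixed $k$ these are martingale differences in $n$. Put $B_k^2=\sum_{n\le N}\|D_{n,k}\|_2^2$. By Doob's inequality it suffices to show $\sum_kB_k\le C\sqrt N$.

Clearly $B_0\le C\sqrt N$. Orthogonality in $k$ gives $\sum_{k'\ge k}B_{k'}^2\le CN\psi(g(k))^2$ for $k\geq1$. Cauchy–Schwarz on dyadic blocks then gives
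$$\sum_{k\ge1}B_k\le C\sqrt N\sum_{i\ge0}2^{i/2}\psi(g(2^i)).$$
The last series converges by (M) and Cauchy condensation. ∎

## 5. Proof of Theorem 2

By (7), $T\asymp T_p$, so $T(b_N)\asymp1/N$. The numbers $NU_k(b_N)$ are thus bounded, and their limit points are nonnegative by Lemma 5(a). The measures $\rho_N^k$ have mass at most $2^\ell$ and are tight by Lemma 6(a). Hence regular subsequences exist. Fix a regular sequence, and apply Lemma 5 with $x=b_N$.

### Step 1. The limit process

Each pair $(n,I)$ is an occurrence of exactly one core. Also $\operatorname{Law}(X_{q(n)})\to\mu^{\otimes\ell}$ in total variation, by Lemma 6(b). So, when $u_k>0$,
$$\int\sum_a\phi(s_a,w_a)\,\rho^k(dz)=\sum_{I\in\mathcal I,\,|I|=k}\int_0^1E\phi(s,F_I)\,ds. \tag{14}$$
This holds for bounded continuous $\phi$, and hence for all measurable $\phi\ge0$.

By (14), almost surely no time $s_a$ of a point of $\Pi$ equals a prescribed number, and different points of $\Pi$ have no time in common. By (8) and (14), $\int\sum_a|w_a|^\gamma d\rho<\infty$. Therefore
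$$\int\sum_a\min(1,|yw_a|^2)\,d\Lambda<\infty.$$

Put $\bar\tau(w)=w-\tau(w)$. The contribution of the $a$-th entries to (5) has two parts. One is the sum of the terms $\bar\tau(yw_a)1\{s_a\le t\}$, of which only finitely many are nonzero in all of $\Pi$. The other is the compensated Poisson integral of $\tau(yw_a)1\{s_a\le t\}$, a martingale in $t$. Doob's inequality shows that $\Xi^\delta$ converges uniformly in probability to a càdlàg process $\Xi$.

The vector $(\Xi(t_i))_i$ is infinitely divisible with no Gaussian part. Its Lévy measure is the image of $\Lambda$ under $(y,z)\mapsto y(f_z(t_i))_i$, with the origin removed. This measure is homogeneous of order $-\gamma$, so $\Xi$ is $\gamma$-stable.

The blocks of such a vector are independent exactly when its Lévy measure is carried by the union of the block subspaces. Apply this to increments over disjoint intervals. The function $f_z$ has at least two jumps exactly when it has nonzero increments over two disjoint intervals with rational endpoints. This proves assertion 4.

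### Step 2. Poisson convergence

For a core $K$ put $V_K=\prod_{v\in K}X_v^d1\{|X_v|>M(b_N)\}$. Fix $\delta>0$. Let $\Pi_N^\delta$ consist of the points $(V_K/b_N,Z_K)$ with $|V_K|>\delta b_N$. We show that $\Pi_N^\delta$ converges in law, as a finite point measure, to the restriction $\Pi^\delta$ of $\Pi$ to $\{|y|>\delta\}$.

Let $\chi:\{|y|>\delta\}\times\mathbb S\to[0,1]$ be continuous, and extend it by zero. Put $\chi_K=\chi(V_K/b_N,Z_K)$. It suffices to prove, for each $j\geq1$, that
$$\sum_{K_1,\dots,K_j\text{ distinct}}E\prod_i\chi_{K_i}\to\Big(\int\chi\,d\Lambda\Big)^j. \tag{15}$$
Indeed, the Bonferroni inequalities then give $E\prod_K(1-\chi_K)\to\exp(-\int\chi\,d\Lambda)$, which is convergence of Laplace functionals.

Let $S(K)=\{q_i(n_a):i\le\ell,\ a\le r\}$ be the *support* of $K$. It has at most $\ell^2$ elements, and each integer lies in the supports of at most $\ell2^\ell$ cores. By Lemma 6(a), $E\chi_K=O(1/N)$ uniformly in $K$.

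*The case $j=1$.* The $O(\sqrt N)$ cores with $n_1\le\sqrt N$ are negligible. For any other core, each element of $K$ is at distance at least $g(\lceil\sqrt N\rceil)$ from every other element of $S(K)$. The mark $Z_K$ depends only on the variables indexed by $S(K)\setminus K$.

By Lemma 6(b), the law of $(V_K,Z_K)$ is therefore within a uniform factor $1+o(1)$ of $\operatorname{Law}(V_I)\otimes\operatorname{Law}(Z_K)$, where $|I|=|K|$. Lemma 5(a) and the convergence of $\rho_N^k$ give (15). The sizes $k$ with $u_k=0$ contribute $o(1)$.

*The case $j\ge2$.* Fix a large $R$. Call a tuple *separated* if its supports have mutual distances at least $R$. There are $O_R(N^{j-1})$ nonseparated tuples, including those with repetitions. By Lemma 6(b) and the case $j=1$, the separated tuples contribute $(\int\chi\,d\Lambda)^j+o(1)$, up to a factor between $C_R^{-1}$ and $C_R$. Since $C_R\to1$ as $R\to\infty$, it remains to show that the nonseparated tuples of distinct cores contribute $o(1)$.

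By Lemma 6(a), $E\prod\chi_{K_i}$ is at most a constant times the probability, under the i.i.d. law, that all $|V_{K_i}|$ exceed $\delta b_N$. Join two of the cores if they intersect, and let $c$ be the number of connected components. This probability factorizes over the components.

- If $c=j$, the probability is $O(N^{-j})$, and there are $O_R(N^{j-1})$ nonseparated tuples.
- If $c<j$, there are $O(N^c)$ tuples. Some component contains two distinct cores, so the probability is $o(N^{-c})$ by Lemma 5(b). The proof of that lemma applies to any two distinct sets of size at most $p$. The estimate is uniform because there are finitely many overlap patterns.

This proves (15).

### Step 3. Uniform approximation

Let $Y_n=F(X_{q(n)})/b_N$ and $Y_n^\delta=F^\delta(X_{q(n)})/b_N$. Write $Y,Y^\delta$ for the same functions of independent arguments. Define
$$\Xi_N^\delta(t)=\sum_{n\le Nt}\big(Y_n^\delta-E\tau(Y^\delta)\big)=\int yf_z(t)\,d\Pi_N^\delta-\lfloor Nt\rfloor E\tau(Y^\delta).$$
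We claim that, for every $\varepsilon>0$,
$$\lim_{\delta\to0}\limsup_NP(\|\Xi_N-\Xi_N^\delta\|_\infty>\varepsilon)=0. \tag{16}$$

The difference $\Xi_N-\Xi_N^\delta$ is the sum of two partial-sum processes. The first has summands $\bar\tau(Y_n)-\bar\tau(Y_n^\delta)$. Since $\bar\tau$ is $2$-Lipschitz and vanishes on the unit ball, this process is bounded by
$$2\max_{n\le N}|Y_n-Y_n^\delta|\cdot\#\{n\le N:G(X_{q(n)})>b_N\}.$$
The count has bounded expectation by (9) and Lemma 6(a). The maximum tends to zero in probability as $N\to\infty$ and then $\delta\to0$, by Lemmas 5(c) and 6(a).

The second process is that of Lemma 7, with $H=\tau(Y)-\tau(Y^\delta)$. Since $\tau$ is $1$-Lipschitz, for every $\varepsilon'>0$,
$$NE|H|^2\le4NP(|Y-Y^\delta|>\varepsilon')+NE\min(\varepsilon',G/b_N)^2.$$
The first term vanishes in the iterated limit by Lemma 5(c). By (9) and Karamata's theorem, the second has upper limit at most $C(\varepsilon')^{2-\gamma}$. Letting $\varepsilon'\to0$ proves (16).

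### Step 4. Convergence

By (13) with $\varphi=\tau$, and by (14), the drift $\lfloor Nt\rfloor E\tau(Y^\delta)$ converges uniformly to the second integral in (5).

By Step 2 and Skorokhod's representation theorem, we may assume that $\Pi_N^\delta\to\Pi^\delta$ almost surely. The two configurations then eventually have the same number of points, and the points converge after labelling. Thus, up to a uniformly vanishing error and a common linear drift, $\Xi_N^\delta$ and $\Xi^\delta$ are finite sums
$$\sum_ix_i1\{t_i^N\le t\}\quad\text{and}\quad\sum_ix_i1\{t_i\le t\},\qquad t_i^N\to t_i\in(0,1).$$
This gives almost sure convergence at each fixed $t$.

Under the condition of assertion 2, the nonzero $x_i$ have distinct times $t_i$. A piecewise linear time change then gives $J_1$ convergence.

Under the condition of assertion 3, split the sums into their positive and negative jumps. Each part is monotone and so converges in $M_1$. The two limits have no common jump, so their sum converges in $M_1$ as well [W, §§12.5 and 12.7].

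Both Skorokhod metrics are dominated by the uniform metric. Hence (16), Step 1 and the standard approximation theorem [Bi, Theorem 3.2] prove assertion 1 and sufficiency in assertions 2 and 3.

### Step 5. Necessity

Suppose the condition of assertion 2 fails. Then there are $\delta_0,\varepsilon,\pi_0>0$ such that, with probability $\pi_0$, the process $\Pi$ has a point with
$$|y|>\delta_0,\qquad s_a=s_{a'},\qquad |yw_a|,|yw_{a'}|>3\varepsilon$$
for some $a\ne a'$.

Take $\delta<\delta_0$ and use the coupling of Step 4. On this event, the corresponding core has two occurrences $n_a\ne n_{a'}$ with $n_a-n_{a'}=o(N)$. Eventually no other point of $\Pi_N^\delta$ contributes at these times. So the jumps of $\Xi^\delta_N$ there tend to $yw_a$ and $yw_{a'}$.

Choose $\delta$ so small that the upper limit in (16) is below $\pi_0/2$. Then for every $h>0$,
$$\liminf_NP(\Xi_N\text{ has two jumps of size}>\varepsilon\text{ within time }h)\ge\pi_0/2.$$
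This contradicts $J_1$ tightness.

If the condition of assertion 3 fails, the same argument gives two such jumps of opposite signs. There are then $t_1<t<t_2\le t_1+2h$ such that $\Xi_N(t)$ is at distance more than $\varepsilon$ from the segment joining $\Xi_N(t_1)$ and $\Xi_N(t_2)$. This contradicts $M_1$ tightness [W, §12.12]. ∎

## 6. Proof of Theorem 3

The following lemma is a variant of results in [HK, §4]. We include the short proof.

**Lemma 8.** *All but $o(N)$ solutions $(n,n')\in[1,N]^2$ of $q_i(n)=q_j(n')$ satisfy $n'=A(n)$ for an increasing rational affine map $A$ with $q_j\circ A=q_i$.*

*Proof.* Each of $n,n'$ determines the other. If the degrees differ, one of them is $O(N^\sigma)$ with $\sigma<1$, so there are $o(N)$ solutions.

If the degrees agree, taking roots gives $n'=cn+c'+O(1/n)$ for constants $c>0$ and $c'$. If $c$ is irrational, these $n$ have density zero, by equidistribution of $cn$ modulo $1$.

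If $c$ is rational, then $n'-cn$ lies in a discrete subgroup of $\mathbb Q$. So either there are finitely many solutions, or $c'\in\mathbb Q$ and all large solutions satisfy $n'=cn+c'$. In the latter case $q_j(cx+c')-q_i(x)$ has infinitely many zeros and vanishes identically. ∎

*The limits $W_A$.* The indices $q_j(A(n'))$ are values of finitely many polynomials in $n'$. Put two of these polynomials in the same class if their difference is constant. By stationarity, the joint law of the variables in one class does not depend on $n'$. The distances between classes tend to infinity. By Lemma 6(b), the joint law of all the variables converges in total variation. This gives $(W_A)_A$.

*The measures $\rho^k$.* Discard the $o(N)$ values of $n$ that appear in exceptional solutions of Lemma 8. Also discard a fixed initial interval. Beyond it, the finitely many maps $A$ of that lemma take distinct positive values, in their eventual order.

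For a remaining $n$, suppose $q_I(n)=q_J(n')$ with $n'\le N$. Each $i\in I$ is matched with some $j\in J$ by a map $A$ with $q_j\circ A=q_i$ and $A(n)=n'$. These maps agree at $n$, so they coincide and form a link. Conversely, each link with $A(n)\in\mathbb Z$ and $A(n)\le N$ gives an occurrence. The occurrences of $q_I(n)$ are therefore exactly
$$(A(n),J_A),\qquad A\in\mathcal A(I,n),\quad A(n)\le N.$$
In particular, $(n,I)$ is the first occurrence exactly when $(I,n\bmod Q)$ is a root.

Count each core at its first occurrence, and pass to Riemann sums in each residue class. This gives
$$\rho_N^k\to\rho^k=\frac1Q\sum_{\text{roots }(I,n),\,|I|=k}\ \int_0^1\operatorname{Law}\big((c_As,W_A)_{A\in\mathcal A(I,n),\ c_As\le1}\big)\,ds.$$
Substituting in (5) gives (6), by the Lévy–Itô construction.

*The criteria.* For small $s$ all links of a root appear in this formula. Two of the times $c_As$ coincide exactly when the slopes do. So the three criteria follow from Theorem 2. Under the third, the Lévy processes $\sum_{c_A=c}\eta_A^{I,n}$ for different $c$ have no common jumps. They are therefore independent, and (6) is a Lévy process.

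In the i.i.d. case, the $W_A$ are nonzero polynomials in independent variables with infinite support. Hence $P(|W_A||W_{A'}|>0)>0$, and $J_1$ convergence fails exactly when an active root has two links of equal slope. Such links differ by a nonzero integer $b$, which gives the stated relation between $J_A$ and $J_{A'}$.

Conversely, suppose $x+b$ is a link from $I$, where $b\neq 0$ is an integer and $u_{|I|}>0$. Take any $n$, and let $B$ be the least element of $\mathcal A(I,n)$. Then
$$\mathcal A(J_B,B(n))=\{A\circ B^{-1}:A\in\mathcal A(I,n)\}.$$
So $(J_B,B(n)\bmod Q)$ is an active root, and it has the links $B^{-1}$ and $B^{-1}+b$. ∎

## 7. Proof of Proposition 4

Changing $d$ only replaces $x$ by a power of $x$ in all the $T_k$. In parts 1, 2 and 4 we may therefore take $d=1$.

**1.** By (7), $T_k=o(T_{k+1})$. Also $U_k=T_k$ by (2).

**2.** Let $k\ge2$ and $M\ge1$, and put $H=|X_2\cdots X_k|$. If $|X_1\cdots X_k|>x$, some factor exceeds $x^{1/k}$ in modulus. When $H\ge1$, the number $y=\max(x/H,x^{1/k})$ lies in $[x^{1/k},x]$. Iterating the hypothesis gives $T_1(y)\le CH^\alpha T_1(x)$. By symmetry,
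$$P\big(|X_1\cdots X_k|>x,\ \min_i|X_i|>M\big)\le Ck\,E[|X|^\alpha;|X|>M]^{k-1}\,T_1(x).$$
By (10), applied to $F=x_1\cdots x_k$, we get $U_k=o(T_k)$. Now (12) gives $T_k\sim km^{k-1}T_1$, and the claims follow.

**3.** The summands are i.i.d., and $|F|\in RV(\gamma)$ with $\gamma<2$ by Theorem 1. By the classical description of domains of attraction [Fe, §XVII.5], a nondegenerate limit forces $F(X)$ to be balanced.

Taking $F=x_1^d$ with $d$ large and odd shows that $\mu$ is balanced. Next take $d$ large and even, and
$$F=(x_1\cdots x_{k+1})^d-(x_{k+2}\cdots x_{2k+1})^d.$$
The two terms are independent, nonnegative and regularly varying. Conditioning and dominated convergence give $P(F>x)\sim T_{k+1}(x)$ and $P(F<-x)\sim T_k(x)$. Balance of $F(X)$ now gives (R).

**4.** Let $\omega$ be continuous on $[1,\infty)$, equal to $3^k$ on $[10^k,5\cdot10^k]$ for each $k\ge0$, and linear in between. Take $X\ge e$ with
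$$P(X>x)=x^{-\alpha}\mathcal L(x),\qquad\mathcal L(x)=(\ln x)^{-2}e^{-\omega(\ln x)},\qquad x\ge e.$$
The slopes of $\omega$ tend to zero, so $\mathcal L$ is slowly varying. Also $m=EX^\alpha<\infty$.

When $\ln x=5\cdot10^k$, we have $\mathcal L\le4\mathcal L(x)$ on $[\sqrt x,x]$. The estimate in part 2 then gives $T_2(x)\le8mT_1(x)$. When $\ln x=10^{k+1}$,
$$\frac{T_2(x)}{T_1(x)}\ge\frac{P(X>\sqrt x)^2}{P(X>x)}=16\cdot10^{-2k-2}e^{3^k}\to\infty.$$
So $T_1/T_2$ does not converge. ∎

For this last law with $\alpha<2$, the variable $X_1X_2-X_3$ lies in no domain of attraction. Thus subsequences cannot be avoided in Theorem 2, even for i.i.d. summands.

## References

- [AT] F. Avram, M. Taqqu, Weak convergence of sums of moving averages in the α-stable domain of attraction, *Ann. Probab.* 20 (1992).
- [BKS] B. Basrak, D. Krizmanić, J. Segers, A functional limit theorem for dependent sequences with infinite variance stable limits, *Ann. Probab.* 40 (2012).
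- [Bi] P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.
- [Br] L. Breiman, On some limit theorems similar to the arc-sin law, *Theory Probab. Appl.* 10 (1965).
- [DM] P. Dyszewski, T. Mikosch, Homogeneous mappings of regularly varying vectors, *Ann. Appl. Probab.* 30 (2020); arXiv:1903.11010.
- [DR85] R. Davis, S. Resnick, More limit theory for the sample correlation function of moving averages, *Stochastic Process. Appl.* 20 (1985).
- [DR86] R. Davis, S. Resnick, Limit theory for the sample covariance and correlation functions of moving averages, *Ann. Statist.* 14 (1986).
- [EG] P. Embrechts, C. Goldie, On closure and factorization properties of subexponential and related distributions, *J. Austral. Math. Soc. A* 29 (1980).
- [Fe] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
- [HK] Y. Hafouta, Y. Kifer, Nonconventional polynomial CLT, arXiv:1504.00655.
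- [IK] M. Iosifescu, C. Kraaikamp, *Metrical Theory of Continued Fractions*, Kluwer, 2002.
- [KR] Y. Kifer, A. Rapaport, Poisson and compound Poisson approximations in conventional and nonconventional setups, *Probab. Theory Related Fields* 160 (2014).
- [KV14] Y. Kifer, S. R. S. Varadhan, Nonconventional limit theorems in discrete and continuous time via martingales, *Ann. Probab.* 42 (2014), 649–688.
- [KV17] Y. Kifer, S. R. S. Varadhan, Tails of polynomials of random variables and stable limits for nonconventional sums, *J. Stat. Phys.* 166 (2017), 575–608; arXiv:1604.05284.
- [Mc] D. McLeish, A maximal inequality and dependent strong laws, *Ann. Probab.* 3 (1975).
- [TK] M. Tyran-Kamińska, Convergence to Lévy stable processes under some weak dependence conditions, *Stochastic Process. Appl.* 120 (2010).
- [W] W. Whitt, *Stochastic-Process Limits*, Springer, 2002.
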